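\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cp}{Cap}

\begin{document}
\begin{center}
{\bf\large Van der Waerden Inequality for Mixed Discriminants of Tuples\\ that are Doubly Stochastic on Average}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A_1,\dots,A_m$ be positive semidefinite $n\times n$ matrices of trace one, and let $\sum\alpha_iA_i=I$ with $0\le\alpha_i\le1$. Select $n$ of the matrices, $A_i$ with probability $\alpha_i$, by maximum entropy sampling stratified along an arbitrary laminar family. We prove that the expected mixed discriminant of the selection is at least $\frac{n!}{n^n}$, and we find all cases of equality. For $m=n$ this is the theorem of Gurvits that settled Bapat's conjecture. The inequality holds for all Lorentzian polynomials. It gives a bound on sums of subpermanents that is exact for every positive matrix of rank one. We also prove new cases of Gurvits' conjectures on inner products and on quantum permanents; in general these conjectures remain open.
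\end{abstract}

\section{Introduction}

By the theorem of Falikman \cite{Fa} and Egorychev \cite{Eg}, conjectured by van der Waerden, a doubly stochastic $n\times n$ matrix has permanent at least $\frac{n!}{n^n}$. The permanent is the diagonal case of the mixed discriminant
$$D(A_1,\dots,A_n)=\frac{\partial^n}{\partial t_1\cdots\partial t_n}\det(t_1A_1+\dots+t_nA_n).$$
Call a positive semidefinite hermitian matrix of trace one a \emph{density matrix}. Gurvits \cite{G06}, answering a question of Bapat \cite{Ba}, proved that $n$ density matrices with sum $I$ have mixed discriminant at least $\frac{n!}{n^n}$, with equality only if all of them are $\frac1nI$. He later extended the bound to stable and to strongly log-concave polynomials \cite{G08,G09}. Gurvits and Leake \cite{GL} have recently extended the uniqueness statement to strongly log-concave polynomials, and to tuples whose sum is close to $I$.

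We remove the restrictions on the number of matrices and on their traces. Any decomposition of $I$ into positive semidefinite summands can be written, after splitting the summands of trace greater than one, as
\begin{equation}\label{res}
\alpha_1A_1+\dots+\alpha_mA_m=I,\qquad \alpha\in\Delta:=\Big\{\alpha\in[0,1]^m:\sum\alpha_i=n\Big\},
\end{equation}
with density matrices $A_i$. If a random $n$-element set $S\subset[m]$ contains each $i$ with probability $\alpha_i$, then the tuple $A_S=(A_i:i\in S)$ is doubly stochastic on average. We ask whether
\begin{equation}\label{main}
\mathbb E\,D(A_S)\ \ge\ \frac{n!}{n^n}.
\end{equation}
Equality holds if all $A_i$ are $\frac1nI$. Some assumption on the law of $S$ is necessary: for $n=2$, a fair choice between the pairs $(e_1e_1^*,e_1e_1^*)$ and $(e_2e_2^*,e_2e_2^*)$ gives zero.

We prove \eqref{main} for the following laws. Fix a \emph{laminar} family $\cF$ of subsets of $[m]$, so that any two members are nested or disjoint. We assume that $\cF$ contains $[m]$ and all singletons. Write $\alpha(T)=\sum_{i\in T}\alpha_i$ and
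$$\cB(\alpha)=\{S\subset[m]:\ \lfloor\alpha(T)\rfloor\le|S\cap T|\le\lceil\alpha(T)\rceil\ \text{ for all }T\in\cF\}.$$
The \emph{rounding} $\nu_\alpha$ is the law of largest entropy on $\cB(\alpha)$ with marginals $\alpha$. If $\cF$ has no further members, this is conditional Poisson sampling \cite{Ha}. Other choices of $\cF$ give, for example, all weighted random spanning trees of series-parallel graphs. Theorem \ref{thm} states that \eqref{main} holds for every $\cF$ and every $\alpha$, and describes the cases of equality.

The closest earlier results are these. For uniformly random $S$, so that $\alpha_i\equiv\frac nm$, one gets \eqref{main} by multiplying the determinant by $(\sum t_i)^{m-n}$. This device goes back to Friedland \cite{Fr} and was developed in \cite{FG,AOSS}; it is not sharp for non-uniform marginals. For all laws with a stable generating polynomial, Anari and Oveis Gharan \cite{AO} proved \eqref{main} with the constant $e^{-n}$, which is smaller by a factor of about $\sqrt{2\pi n}$; see also \cite{SV}. The sharp constant for all determinantal laws is equivalent to Conjecture 6.1 of \cite{G06} on quantum permanents, listed as open in \cite{GL}. We do not prove that conjecture in full; Section 6 contains the cases that we can prove.

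Like \cite{Eg,G06}, we study a minimizer, derive inequalities of London's type \cite{Lo}, and average pairs of matrices. For unequal weights the Alexandrov--Fenchel inequality no longer justifies the averaging. The new step compares the probability that two indices are selected together with the same probability after reweighting by $D(A_S)$. At a minimizer the reweighting cannot increase any of the relevant probabilities, while their sum is fixed. So all the inequalities involved are equalities.

\section{Basic Facts about Polynomials and Roundings}

All polynomials are homogeneous with nonnegative coefficients. We write $x^S=\prod_{i\in S}x_i$, and $f_S$ for the coefficient of $x^S$ in $f$. Products and quotients of vectors are coordinatewise, and $0^0=1$. If $q$ is multiaffine and $\deg q=\deg f$, we put
$$\langle f,q\rangle=\sum_Sf_Sq_S=q(\partial)f.$$
A polynomial is \emph{stable} if it has no zero with all coordinates in the open upper half-plane. It is \emph{Lorentzian}, or strongly log-concave, if it and all its partial derivatives of every order are zero or log-concave on the positive orthant.

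\begin{fact}[\cite{BH}]\label{f1}
Nonzero polynomials $\det(\sum x_iA_i)$ with $A_i\succeq0$ are stable. Stable polynomials and volume polynomials of convex bodies are Lorentzian. The Lorentzian class is closed under limits, products and nonnegative linear substitutions. The Hessian of a Lorentzian quadratic has at most one positive eigenvalue. The support of a Lorentzian polynomial is the set of lattice points of an integral polymatroid base polytope.
\end{fact}

\begin{fact}\label{f2}
If $q$ is stable and $f$ is Lorentzian, then $q(\partial)f$ is Lorentzian or zero. Indeed, $q(\partial)$ preserves stability by the Lieb--Sokal lemma \cite{LS}. A homogeneous linear operator that preserves stability and nonnegativity of coefficients preserves the Lorentzian class \cite[Theorem 3.4]{BH}.
\end{fact}

The \emph{capacity} of $f$ at $\beta\ge0$ is $\cp_\beta(f)=\inf_{x>0}f(x)/x^\beta$.

\begin{fact}[\cite{G09}]\label{f3}
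If $f$ is Lorentzian of degree $n$ in $n$ variables, then $f_{[n]}\ge\frac{n!}{n^n}\cp_{\one}(f)$.
\end{fact}

\begin{fact}[exponential families, see \cite{Br}]\label{f4}
Let $f=\sum f_\kappa x^\kappa\ne0$ have Newton polytope $P$.
\begin{enumerate}
\item The function $\beta\mapsto\log\cp_\beta(f)$ is upper semicontinuous and is finite exactly on $P$. It is at least $\sum\mu_\kappa\log(f_\kappa/\mu_\kappa)$ for every law $\mu$ on the support of $f$ with mean $\beta$.
\item If $z>0$ and $z_i\partial_if(z)=\beta_if(z)$ for all $i$, then $\cp_\beta(f)=f(z)/z^\beta$.
\item Let $G$ be the smallest face of $P$ containing $\beta$, let $V$ be its space of directions, and let $f^G$ be the sum of the terms of $f$ on $G$. Then $f$ and $f^G$ have the same capacities on $G$. A point $z$ as in item 2 exists for $f^G$, and it can be replaced by $ze^\xi$ for any $\xi\perp V$. The derivative of $\log\cp_\beta(f)$ in a direction $v\in V$ is $-\sum v_i\log z_i$.
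\end{enumerate}
As $f^G$ is a limit of rescalings of $f$, it is Lorentzian if $f$ is.
\end{fact}

\begin{fact}\label{f5}
The incidence matrix of a laminar family is totally unimodular \cite{Sc}. Hence the convex hull of $\cB(\alpha)$ is
$$P(\alpha)=\{x:\lfloor\alpha(T)\rfloor\le x(T)\le\lceil\alpha(T)\rceil\ \text{ for all }T\in\cF\}.$$
The point $\alpha$ lies in the relative interior of $P(\alpha)$, and the smallest face containing a point $\beta\in P(\alpha)$ is $P(\beta)$. By the standard theory \cite{Br}, $\nu_\alpha$ is the unique law with marginals $\alpha$ of the form
$$\nu_\alpha(S)=Cw^S\quad(S\in\cB(\alpha)),\qquad C>0,\ w>0,$$
and $\beta\mapsto\nu_\beta$ is continuous on $P(\alpha)$. There are finitely many of these polytopes, so the map is continuous on $\Delta$.
\end{fact}

We call $C\sum_{S\in\cB(\alpha)}w^Sy^S$, for any $\alpha\in\Delta$, $C>0$ and $w>0$, an \emph{$\cF$-polynomial}. The next fact is a case of the closure properties in \cite{COSW}. We include the short argument.

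\begin{fact}\label{f6}
Every $\cF$-polynomial is stable. In particular $\cB(\alpha)$ is the set of bases of a matroid.
\end{fact}

\begin{proof}
Take $C=1$ and $w=\one$. For $T\in\cF$ let $r_T=\lfloor\alpha(T)\rfloor$. Let $q_T^-$ and $q_T^+$ enumerate the subsets of $T$ of size $r_T$ and $r_T+1$ that satisfy the constraints of all members of $\cF$ properly contained in $T$. We show by induction that $q_T^-$ and $q_T^++tq_T^-$ are stable. This is clear for singletons.

Let $T_1,T_2,\dots$ be the maximal members properly contained in $T$, and let $T_1,\dots,T_s$ be those for which $\alpha(T_l)$ is not an integer. For $l\le s$, the ratio $u_l=q_{T_l}^+/q_{T_l}^-$ is nonconstant, and its imaginary part is nonnegative when all variables lie in the upper half-plane. By the open mapping theorem it is positive there. With $k=r_T-\sum_l r_{T_l}$, which lies between $0$ and $s$, we have
$$q_T^-=e_k(u_1,\dots,u_s)\prod_lq_{T_l}^-,\qquad q_T^++tq_T^-=e_{k+1}(u_1,\dots,u_s,t)\prod_lq_{T_l}^-.$$
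Elementary symmetric polynomials are stable, and our polynomial is $q^-_{[m]}$.
\end{proof}

The first inequality in the next fact is of reverse Khovanskii--Teissier type \cite{LX}, and the second is of Alexandrov--Fenchel type.

\begin{fact}\label{f7}
Let $f$ be Lorentzian and $q$ stable, both of degree $n$. Suppose that
\begin{equation}\label{sym}
q=q_0+(w_jy_j+w_ky_k)\,q_1+w_jw_ky_jy_k\,q_2,
\end{equation}
where $w_j,w_k>0$ and $q_0,q_1,q_2$ do not involve $y_j,y_k$. Put
\begin{equation}\label{ab}
\begin{gathered}
a=\partial_jq_1(\partial)f,\qquad b=\partial_kq_1(\partial)f,\\
h=\partial_j\partial_kq_2(\partial)f,\qquad h_j=\partial_j^2q_2(\partial)f,\qquad h_k=\partial_k^2q_2(\partial)f.
\end{gathered}
\end{equation}
Then
\begin{equation}\label{hodge}
b^2h_j+a^2h_k\le2ab\,h,\qquad h_jh_k\le h^2.
\end{equation}
\end{fact}

\begin{proof}
Substituting $y_j=s/w_j$ and $y_k=s/w_k$ shows that $q_0+2sq_1+s^2q_2$ is stable. Apply it as a differential operator, with $s=\partial_t$, to $t^2f(x)$. By Fact \ref{f2} the quadratic
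$$t^2q_0(\partial)f+4t\,q_1(\partial)f+2q_2(\partial)f$$
is Lorentzian or zero. Its Hessian $H$ in the variables $t,x_j,x_k$ is twice
$$\begin{pmatrix}q_0(\partial)f&2a&2b\\2a&h_j&h\\2b&h&h_k\end{pmatrix}.$$
It has nonnegative entries and at most one positive eigenvalue, which gives the second inequality.

The vector $v=(0,b,-a)$ is $H$-orthogonal to $e=(1,0,0)$. Suppose $H(v,v)>0$. Then $H$ is negative semidefinite on the $H$-orthogonal complement of $v$. As $H(e,e)\ge0$, the vector $e$ lies in the kernel of $H$. Hence $a=b=0$ and $v=0$, a contradiction. So $H(v,v)\le0$, which is the first inequality.
\end{proof}

\section{Basic Facts About Minimizers}

\subsection{Existence and scaling}

\begin{definition}
A \emph{doubly stochastic pair} $(f,\alpha)$ consists of $\alpha\in\Delta$ and a Lorentzian polynomial $f$ of degree $n$, in the variables $x_i$ with $\alpha_i>0$, such that $f(\alpha)=1$ and $\partial_if(\alpha)=1$ for these $i$. Its \emph{value} is
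$$F(f,\alpha)=\sum_{S\in\cB(\alpha)}\nu_\alpha(S)f_S.$$
\end{definition}

Indices of weight zero are discarded throughout. Under \eqref{res}, the polynomial $f=\det(\sum x_iA_i)$ gives a doubly stochastic pair with value $\mathbb E\,D(A_S)$. By Fact \ref{f4}, every doubly stochastic pair satisfies
\begin{equation}\label{norm}
\alpha^\alpha\cp_\alpha(f)=1.
\end{equation}

\begin{lemma}
For fixed $n$, $m$ and $\cF$, the value $F$ attains its minimum $c$ over all doubly stochastic pairs, and $c>0$.
\end{lemma}

\begin{proof}
The substitution $p(x)=f(\alpha x)$ identifies the pairs with the Lorentzian polynomials of degree $n$ such that $p(\one)=1$ and $\nabla p(\one)=\alpha\in\Delta$. These form a compact set, and $F=\sum_{S\in\cB(\alpha)}\nu_\alpha(S)p_S/\alpha^S$. The terms present at a given point are continuous near it, by Fact \ref{f5}. Any further terms present at nearby points are nonnegative. Thus $F$ is lower semicontinuous, and the minimum is attained.

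The point $\alpha$ lies both in the Newton polytope of $p$ and in $P(\alpha)$. By Edmonds' polymatroid intersection theorem \cite{Sc}, the two polytopes have a common lattice point. By Fact \ref{f1}, this gives $S\in\cB(\alpha)$ with $p_S>0$. So $F>0$.
\end{proof}

The following lemma lets us test a minimizer against perturbations that are not doubly stochastic.

\begin{lemma}\label{scale}
For every Lorentzian $f$ of degree $n$, every $\cF$-polynomial $q$ and every $\beta\ge0$,
\begin{equation}\label{cap}
\langle f,q\rangle\ \ge\ c\,\beta^\beta\cp_\beta(f)\cp_\beta(q).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the two Newton polytopes meet and that $\beta$ maximizes the right side. Replace $f$ and $q$ by their restrictions to the smallest faces containing $\beta$. This keeps the right side and does not increase the left side. The new $q$ has support $\cB(\beta)$, and the variables with $\beta_i=0$ have disappeared.

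Let $V,V'$ be the spaces of directions of the two faces, and let $z,z'$ be the points given by Fact \ref{f4} for $f$ and $q$. Both spaces are orthogonal to $\one$. Stationarity of $\beta$ along $V\cap V'$ gives
$$\log\beta-\log z-\log z'\in(V\cap V')^\perp=V^\perp+V'^\perp.$$
We may therefore choose $z,z'$ with $zz'=\beta$. The right side of \eqref{cap} then equals $cf(z)q(z')$.

The polynomial $g(x)=f(x/z')/f(z)$ forms a doubly stochastic pair with $\beta$. By Fact \ref{f5}, $\nu_\beta(S)=q_S(z')^S/q(z')$. Hence
$$c\le F(g,\beta)=\frac{\langle f,q\rangle}{f(z)q(z')}.\qedhere$$
\end{proof}

\subsection{Optimality conditions}

Call an index $i$ \emph{fractional} if $0<\alpha_i<1$. If there is one such index, there are at least two. In that case choose a minimal $T\in\cF$ containing at least two fractional indices. We call the set $J$ of fractional indices in $T$ a \emph{leaf}.

A member of $\cF$ properly contained in $T$ has at most one fractional index, so its constraint follows from those of the singletons. Every other member contains $T$ or is disjoint from it. Therefore:
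\begin{itemize}
\item[($*$)] Whether $S\in\cB(\alpha)$ depends only on $S\setminus J$ and on $d=|S\cap J|$. The number $d$ takes exactly the values $\lfloor\alpha(J)\rfloor$ and $\lceil\alpha(J)\rceil$.
\end{itemize}

Let $q=\sum\nu_\alpha(S)y^S$, with $\nu_\alpha(S)=Cw^S$. By ($*$), $q$ has the form \eqref{sym} for all distinct $j,k\in J$. Moreover $q_1\ne0$, because $d$ takes a value between $1$ and $|J|-1$.

Let $M_{jk}$ be the linear map that fixes the coordinates other than $x_j,x_k$ and sends
$$(x_j,x_k)\mapsto\frac{x_j+x_k}{\alpha_j+\alpha_k}\,(\alpha_j,\alpha_k).$$
If $(f,\alpha)$ is a doubly stochastic pair, then so is $(f\circ M_{jk},\alpha)$. For determinants, this operation replaces both $A_j$ and $A_k$ by their $\alpha$-weighted mean.

\begin{theorem}\label{pair}
Let $F(f,\alpha)=c$, and let $J$ be a leaf. Then, for all distinct $j,k\in J$, the numbers \eqref{ab} satisfy $a=b$ and $h_j=h_k=h$, and $F(f\circ M_{jk},\alpha)=c$.
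\end{theorem}

\begin{proof}
Write $\nu=\nu_\alpha$. We have $\cp_\alpha(q)=1$ and
$$c=\langle f,q\rangle=q_0(\partial)f+w_ja+w_kb+w_jw_kh.$$
Put $a_0=q_1(\one)$ and $h_0=q_2(\one)$.

\medskip\noindent\emph{Step 1: marginals.}
Multiplying the variable $x_i$ by $t>0$ multiplies $\cp_\alpha(f)$ by $t^{\alpha_i}$. By \eqref{norm} and \eqref{cap}, the rescaled polynomial has inner product at least $ct^{\alpha_i}$ with $q$, with equality at $t=1$. Differentiating gives
\begin{equation}\label{marg}
\sum_{S\ni i}\nu(S)(f_S-c)=0\qquad\text{for all }i.
\end{equation}
For $i=j$ and $i=k$ this reads
$$a+w_kh=c(a_0+w_kh_0),\qquad b+w_jh=c(a_0+w_jh_0).$$
In particular $a+w_kh>0$, and
\begin{equation}\label{diff}
a-b=(w_j-w_k)(h-ch_0).
\end{equation}

\medskip\noindent\emph{Step 2: London's inequalities.}
For small $\epsilon>0$, let $f_\epsilon$ be obtained from $f$ by substituting $(x_j+\epsilon x_k,\,(1-\epsilon)x_k)$ for $(x_j,x_k)$. Put
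$$\beta=\alpha+\delta(e_k-e_j),\qquad\delta=\frac{\epsilon\alpha_k}{1-\epsilon}.$$
Then $(f_\epsilon,\beta)$ is a doubly stochastic pair, so $\beta^\beta\cp_\beta(f_\epsilon)=1$.

Take a monomial $y^U$ of $q_1$, and move mass $\delta$ of $\nu$ from $U\cup\{j\}$ to $U\cup\{k\}$. The new law has mean $\beta$, so $\cp_\beta(q)\ge1-O(\epsilon^2)$ by Fact \ref{f4}. Now \eqref{cap} gives
$$c+\epsilon w_k\big(a-b+w_j(h_j-h)\big)=\langle f_\epsilon,q\rangle\ge c-O(\epsilon^2).$$
Together with the symmetric statement, this yields
\begin{equation}\label{london}
h_j\ge h+\frac{b-a}{w_j},\qquad h_k\ge h+\frac{a-b}{w_k}.
\end{equation}
Inserting \eqref{london} into the first inequality of \eqref{hodge}, we get
$$h(a-b)^2+(a-b)\Big(\frac{a^2}{w_k}-\frac{b^2}{w_j}\Big)\le0.$$
If $w_j\ge w_k$ and $a>b$, the left side is positive. Hence
\begin{equation}\label{order}
w_j\ge w_k\ \Longrightarrow\ a\le b,
\end{equation}
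and likewise with the roles of $j$ and $k$ exchanged.

\medskip\noindent\emph{Step 3: it suffices to prove that $a=b$.}
Suppose that $a=b$. Then $h_j,h_k\ge h$ by \eqref{london}. If $h>0$, the second inequality of \eqref{hodge} forces $h_j=h_k=h$. If $h=0$, then $a>0$ by Step 1, and the first inequality forces the same conclusion.

Passing to $f\circ M_{jk}$ replaces both $\partial_j$ and $\partial_k$ by one convex combination of them. This changes none of $q_0(\partial)f$, $a$, $b$, $h$. So the value remains $c$.

\medskip\noindent\emph{Step 4: $h\le ch_0$ for every pair.}
If $w_j\ne w_k$, this follows from \eqref{diff} and \eqref{order}.

Let $w_j=w_k$. Then $a=b$ by \eqref{diff}. By Step 3 we may replace $f$ by $f\circ M_{jk}$ without changing $h$. So assume that $f$ depends on $x_j,x_k$ only through $x_j+x_k$.

Let $q_\epsilon$ be the $\cF$-polynomial obtained from $q$ by multiplying $y_j$ by $1+\epsilon$ and $y_k$ by $1-\epsilon$. Define a law $\mu$ as follows. It is $(1+\epsilon)\nu$ on the sets containing $j$ but not $k$, it is $(1-\epsilon)\nu$ on the sets containing $k$ but not $j$, and it is $\nu$ on all other sets. Its mean $\beta$ differs from $\alpha$ by a multiple of $e_j-e_k$. Hence $(f,\beta)$ is a doubly stochastic pair for small $\epsilon$.

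The coefficients of $q_\epsilon$ agree with $\mu$, except for a factor $1-\epsilon^2$ on the sets containing both $j$ and $k$. These sets have total mass $w_jw_kh_0$. By Fact \ref{f4} and \eqref{cap},
$$c-\epsilon^2w_jw_kh=\langle f,q_\epsilon\rangle\ge c\,(1-\epsilon^2)^{w_jw_kh_0}.$$
Letting $\epsilon\to0$ gives $h\le ch_0$.

\medskip\noindent\emph{Step 5: summation over the leaf.}
Step 4 says that
\begin{equation}\label{pairs}
\sum_{S\supset\{j,k\}}\nu(S)(f_S-c)=w_jw_k(h-ch_0)\le0\qquad(j,k\in J,\ j\ne k).
\end{equation}
Let $d=|S\cap J|$ and $r=\lfloor\alpha(J)\rfloor$. By ($*$), $d(d-1)=2rd-r(r+1)$ on $\cB(\alpha)$. So the sum of the left sides of \eqref{pairs} over all ordered pairs is
$$\sum_S\nu(S)(f_S-c)\big(2rd-r(r+1)\big).$$
This is zero, by \eqref{marg} and $F(f,\alpha)=c$. Hence every inequality in \eqref{pairs} is an equality. Thus $h=ch_0$, and $a=b$ by \eqref{diff}. Step 3 completes the proof.
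\end{proof}

\section{Proof of the main theorem}

Call two distinct indices of positive weight \emph{parallel} if no set in $\cB(\alpha)$ contains both. Since $\cB(\alpha)$ is the set of bases of a matroid, the indices split into parallel classes, and any permutation of a class preserves $\cB(\alpha)$. For a class $K$ put $A_K=\alpha(K)^{-1}\sum_{i\in K}\alpha_iA_i$. The polynomial $\sum\nu_\alpha(S)y^S$ depends on the variables of $K$ only through $\sum_{i\in K}\alpha_iy_i$. Therefore $\mathbb E\,D(A_S)$ depends only on the means $A_K$.

\begin{theorem}\label{thm}
Let $\cF$ be any laminar family, and let $\alpha\in\Delta$.
\begin{enumerate}
\item Every doubly stochastic pair satisfies $F(f,\alpha)\ge\frac{n!}{n^n}$. In particular, if $A_1,\dots,A_m$ are density matrices with $\sum\alpha_iA_i=I$, then
$$\sum_{S\in\cB(\alpha)}\nu_\alpha(S)\,D(A_S)\ \ge\ \frac{n!}{n^n}.$$
\item Equality holds in the last inequality if and only if $A_K=\frac1nI$ for every parallel class $K$. So, when there are no parallel indices, $(\frac1nI,\dots,\frac1nI)$ is the unique minimizer.
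\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $(f,\alpha)$ be a minimizer with a fractional index, and let $J$ be a leaf. We construct a minimizer with fewer fractional indices.

Apply the maps $M_{jk}$, $j,k\in J$, in cyclic order. By Theorem \ref{pair}, every step produces a minimizer. The maps are orthogonal projections for the inner product $\sum x_iy_i/\alpha_i$. Their cyclic products therefore converge to the projection onto the intersection of their ranges. In the limit we obtain a minimizer $(\bar f,\alpha)$ in which $\bar f$ depends on the variables of $J$ only through their sum.

Define $\alpha'$ to agree with $\alpha$ outside $J$. On $J$, give it $\lfloor\alpha(J)\rfloor$ coordinates equal to one, one coordinate equal to $\alpha(J)-\lfloor\alpha(J)\rfloor$, and zeros elsewhere. After discarding the variables of weight zero, $(\bar f,\alpha')$ is a doubly stochastic pair.

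The argument for ($*$) shows that the sets in $\cB(\alpha')$ correspond bijectively to the pairs $(S\setminus J,d)$ that arise from $\cB(\alpha)$. Under $\nu_\alpha$ such a pair has probability $Cw^{S\setminus J}e_d(w_j:j\in J)$. Since $d$ takes at most two consecutive values, this is a law of product form on $\cB(\alpha')$. Its marginals are $\alpha'$, so by Fact \ref{f5} it is $\nu_{\alpha'}$. The coefficient $\bar f_S$ depends only on $(S\setminus J,d)$. Hence $F(\bar f,\alpha')=c$, and $\alpha'$ has fewer fractional indices than $\alpha$.

Repeating the construction, we reach a minimizer with $\alpha\in\{0,1\}^m$. For it, Fact \ref{f3} and \eqref{norm} give $c\ge\frac{n!}{n^n}$. The polynomial $(\frac1n\sum x_i)^n$ shows that $c=\frac{n!}{n^n}$.

\medskip
2. Sufficiency follows from the remark before the theorem. We prove necessity by induction on the number of fractional indices. If there are none, it is the uniqueness theorem of \cite{G06}.

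Otherwise take a leaf $J$, and let $\bar A$ be the $\alpha$-weighted mean of the matrices $A_j$, $j\in J$. The construction in part 1 replaces these matrices by $\bar A$, and $\alpha$ by $\alpha'$. By induction, all class means of the new minimizer are $\frac1nI$. Recall that the law of $(S\setminus J,d)$ is the same for $\alpha$ and $\alpha'$.

If $\alpha(J)\le1$, then $J$ lies in one parallel class, and passing to $\alpha'$ merely merges $J$ into one index. The class means do not change, and we are done.

Let $\alpha(J)>1$. Then any two indices of $J$ occur together in some set, so $q_2\ne0$ in \eqref{sym}. An index outside $J$ that is parallel to one element of $J$ would be parallel to all of them, which is impossible. So the elements of $J$ are singleton classes.

Some $j\in J$ has $\alpha_j'=1$ and is a singleton class for $\alpha'$. Hence $\bar A=\frac1nI$. Each class $K$ outside $J$ is a class for $\alpha'$, possibly after adding one index of $J$. Hence $A_K=\frac1nI$. We may thus replace all matrices outside $J$ by $\frac1nI$ and still have a minimizer. It remains to show that $A_j=\frac1nI$ for $j\in J$.

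Run the cyclic averaging on $J$. All matrices converge to $\frac1nI$. At a step that averages $j$ and $k$, put $Z=A_j-A_k$, so that $\tr Z=0$. By Theorem \ref{pair},
\begin{equation}\label{rigid}
\sum_U(q_2)_U\,D(A_U,Z,Z)=h_j-2h+h_k=0.
\end{equation}
On the other hand, for traceless hermitian $Z$,
$$D\big(\tfrac1nI,\dots,\tfrac1nI,Z,Z\big)=-\frac{(n-2)!}{n^{n-2}}\tr Z^2.$$
So \eqref{rigid} forces $Z=0$ whenever the matrices other than $A_j,A_k$ are sufficiently close to $\frac1nI$. Therefore all late steps are trivial, and the limit is reached after finitely many steps. Finally, if all matrices equal $\frac1nI$ after some step, the same argument shows that this step was trivial. Going backwards, all matrices were $\frac1nI$ from the start.
\end{proof}

\section{Connections}

\subsection{Inner products}

Lemma \ref{scale} now holds with the sharp constant.

\begin{corollary}\label{inner}
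Let $f$ be Lorentzian of degree $n$, and let $q$ be an $\cF$-polynomial, for example $q=e_n(y_1,\dots,y_m)$. Then
$$\langle f,q\rangle\ \ge\ \frac{n!}{n^n}\,\sup_{\beta\ge0}\ \beta^\beta\cp_\beta(f)\cp_\beta(q).$$
Equality holds for every $f=(\sum\lambda_ix_i)^n$ with $\lambda>0$.
\end{corollary}

\begin{proof}
Only the equality needs checking. Take $\beta_i=\lambda_i\partial_iq(\lambda)/q(\lambda)$. Then $\cp_\beta(q)=q(\lambda)/\lambda^\beta$ and $\beta^\beta\cp_\beta(f)=n^n\lambda^\beta$, while $\langle f,q\rangle=n!\,q(\lambda)$.
\end{proof}

Gurvits \cite[Remark 3.10]{G09} conjectured the bound $\frac{n!}{m^n}\cp_\beta(f)\cp_\beta(q)$ for all pairs of stable polynomials. Since $\beta^\beta\ge(n/m)^n$ when $\sum\beta_i=n$, the corollary proves this conjecture, in a stronger form, whenever one of the two is an $\cF$-polynomial. The other polynomial need only be Lorentzian, so the result also applies to mixed volumes.

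\subsection{Sums of subpermanents}

Let $\sigma_k(B)$ be the sum of the permanents of all $k\times k$ submatrices of $B$. For a vector $r\ge0$ with sum $k$ put $E(r)=r^r\cp_r(e_k)$.

\begin{corollary}
Let $B$ be a nonnegative rectangular matrix with at least $k$ rows and $k$ columns. Let $X$ be a nonnegative matrix supported within the support of $B$, with total sum $k$, row sums $r\le\one$ and column sums $s\le\one$. Then
$$\sigma_k(B)\ \ge\ \frac{k!}{k^k}\,E(r)E(s)\prod_{X_{ij}>0}\Big(\frac{B_{ij}}{X_{ij}}\Big)^{X_{ij}}.$$
For every positive $B$ of rank one, some $X$ gives equality.
\end{corollary}

\begin{proof}
Take $f(x)=e_k(Bx)$, so that $\langle f,e_k\rangle=\sigma_k(B)$. The inequality of arithmetic and geometric means gives
$$f(x)\ge\cp_r(e_k)\prod_i(Bx)_i^{r_i}\ge E(r)\,x^s\prod(B_{ij}/X_{ij})^{X_{ij}}.$$
Apply Corollary \ref{inner} with $\beta=s$. If $B=uv^T$, let $r_i=u_i\partial_i\log e_k(u)$, $s_j=v_j\partial_j\log e_k(v)$ and $X=rs^T/k$. Both sides then equal $k!\,e_k(u)e_k(v)$.
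\end{proof}

For a doubly stochastic $B$ of order $N$, the choice $X=\frac kNB$ recovers Friedland's theorem \cite{Fr}, $\sigma_k(B)\ge\binom Nk^2k!/N^k$.

\section{Further analogs: quantum permanents}

Let $\rho=(A_{ij})$ be an $n\times n$ block matrix with $n\times n$ blocks. Following \cite{G06}, its quantum permanent is
$$QP(\rho)=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,D(A_{1\sigma(1)},\dots,A_{n\sigma(n)})=\det(\partial_{A_{ij}})\,\det,$$
where $\partial_A$ is differentiation in the direction $A$. The matrix $\rho$ is \emph{separable} if $\rho=\sum Q_l\otimes P_l$ with $Q_l,P_l\succeq0$. It is \emph{doubly stochastic} if $\rho\succeq0$, $\sum A_{ii}=I$ and $(\tr A_{ij})=I$. Conjecture 6.1 of \cite{G06} asserts that these two properties imply $QP(\rho)\ge\frac{n!}{n^n}$. The block diagonal case is Bapat's conjecture.

\subsection{Series-parallel states}

Every separable doubly stochastic $\rho$ can be written as
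\begin{equation}\label{dec}
\rho=\sum_{l=1}^m\alpha_l\,v_lv_l^*\otimes A_l,\qquad\sum\alpha_lv_lv_l^*=\sum\alpha_lA_l=I,
\end{equation}
with $\alpha_l>0$, unit vectors $v_l$ and density matrices $A_l$. By the Cauchy--Binet formula, $QP(\rho)=\sum_S\nu(S)D(A_S)$. Here $\nu(S)=\alpha^S|\det(v_l:l\in S)|^2$ is a determinantal law with marginals $\alpha$.

A matroid is \emph{series-parallel} if each connected component is a single element, or arises from two parallel elements by repeatedly replacing an element by a parallel pair or by a series pair.

\begin{corollary}
If the vectors $v_l$ in \eqref{dec} represent a series-parallel matroid, then $QP(\rho)\ge\frac{n!}{n^n}$. The matrices $A_l$ are arbitrary.
\end{corollary}

\begin{proof}
When an element $e$ is replaced by a parallel pair, a basis meets the pair in one or no element, according to whether the corresponding old basis contains $e$ or not. For a series pair the numbers are two and one. Let $\cF$ consist of $[m]$, the singletons, the components, and the sets of descendants of the replaced elements. By induction, the bases are the sets $S$ for which each $|S\cap T|$, $T\in\cF$, lies in a prescribed set of at most two consecutive integers. As $\nu$ charges every basis and has mean $\alpha$, the set of bases is $\cB(\alpha)$.

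The matroid is graphic. Hence its representation is a totally unimodular matrix, up to row operations and column scaling \cite[Section 6.6]{Ox}. So $\nu$ has product form, $\nu=\nu_\alpha$, and Theorem \ref{thm} applies.
\end{proof}

\subsection{Block tridiagonal states}

A shorter argument handles another class.

\begin{theorem}
Let $\rho$ be separable and doubly stochastic. If the pairs $\{i,j\}$ with $i\ne j$ and $A_{ij}\ne0$ form a forest, then $QP(\rho)\ge\frac{n!}{n^n}$. This includes all block tridiagonal $\rho$.
\end{theorem}

\begin{proof}
Put $\Phi(X)=(\tr A_{ij}X)$ and $\gamma(\rho)=\inf\{\det\Phi(X):X\succ0,\ \det X=1\}$. If $\rho$ is doubly stochastic, the eigenvalues of $\Phi(X)$ arise from those of $X$ by a doubly stochastic matrix, so $\gamma(\rho)\ge1$.

We prove $QP(\rho)\ge\frac{n!}{n^n}\gamma(\rho)$ for all separable $\rho$ with a forest pattern, by induction on the number of edges. By adding $\epsilon I$ and letting $\epsilon\to0$, we may assume that some term $Q_l\otimes P_l$ is positive definite. The operations below preserve this property.

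If there are no edges, the claim follows from Fact \ref{f3}. Indeed, for $t>0$ with $\prod t_i=1$,
$$\det\Big(\sum t_iA_{ii}\Big)=\inf_{X\succ0,\,\det X=1}\Big(\frac1n\sum t_i\tr A_{ii}X\Big)^n\ge\gamma(\rho).$$

Otherwise, let the vertex $1$ have the vertex $2$ as its only neighbour. Let $\rho^0$ be $\rho$ with the blocks $A_{12},A_{21}$ replaced by zero. It is separable, since it arises by deleting the off-diagonal entries in the first row and column of each $Q_l$. Fischer's inequality gives $\gamma(\rho^0)\ge\gamma(\rho)$. Moreover
$$QP(\rho)=QP(\rho^0)-H(A_{12},A_{21}),\qquad H(B,B')=\partial_B\partial_{B'}\det(\partial_{A_{ij}})_{i,j\ge3}\,\det.$$
The operator $\det(\partial_{A_{ij}})_{i,j\ge3}$ is a stable polynomial in the operators $\partial_{P_l}$. Enlarge the list of the $P_l$ by positive semidefinite matrices spanning all hermitian matrices, and apply Fact \ref{f2}. It follows that $H$ has at most one positive eigenvalue on hermitian matrices. The positive definite term gives $H(A_{11},A_{11})>0$.

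Replace every $Q_l$ by $gQ_lg^*$, where $g=I+ze_2e_1^T$. This preserves $QP$, $\gamma$, $H$, $A_{11}$ and the forest pattern, and it changes $A_{21}$ to $A_{21}+zA_{11}$. So we may assume that $H(A_{21},A_{11})=0$. Write $A_{21}=B+iB'$ with $B,B'$ hermitian. Both are $H$-orthogonal to $A_{11}$, and therefore
$$H(A_{12},A_{21})=H(B,B)+H(B',B')\le0.$$
Thus $QP(\rho)\ge QP(\rho^0)$, and the induction hypothesis applies to $\rho^0$.
\end{proof}

\subsection{The general case}

The natural statement containing Theorem \ref{thm}, part 1, for matrices is the following. It is a form of the conjectures in \cite{G06,G09}, and it implies Conjecture 6.1 of \cite{G06}.

\begin{conjecture}
Inequality \eqref{main} holds for every law of $S$ with marginals $\alpha$ whose generating polynomial is stable.
\end{conjecture}

We have not been able to prove this. Our argument needs pairs of indices for which the generating polynomial has the form \eqref{sym}. The spanning tree polynomial of the complete graph on four vertices already has no such pair.

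\end{document}
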